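# Lattice and quasicrystal solitons in two-dimensional nonmagnetic spin-orbit-coupled condensates of any integer spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that an attractive, nonmagnetic, Rashba spin-orbit (SO) coupled condensate of any integer spin has a lowest-energy soliton for each rotational symmetry of its density, at every attraction $g$ below the Townes threshold. A positivity property in momentum space forces these solitons to have zero spin density. For weak attraction, the soliton with $2q$-fold symmetry is a star of $q$ crossing filaments, with binding energy asymptotic to $\Lambda g^4/q^4$. Its core is a stripe pattern for $q=1$, a square lattice for $q=2$, a triangular lattice for $q=3$, and a quasicrystal for $q\ge4$. In this regime the soliton has at least $q-1$ exponentially growing modes. The same wave functions also solve the spin-1 and spin-2 equations with spinor interactions.

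## 1. Introduction

SO coupling allows a Bose-Einstein condensate (BEC) to form supersolid-like patterns [1], and it supports two-dimensional solitons in free space [2]. Multiring, stripe and lattice solitons have been computed in the magnetic phases of spin-1 and spin-2 BECs [3,4]. Kaur, Gautam and Adhikari [5] showed numerically that such states survive without spinor interactions. They found square lattices for both spins, and a triangular lattice for spin 2 only. At the parameters studied, the multiring state with winding numbers $(-f,\dots,+f)$ had the lowest energy, $f$ being the spin. All the states were reported to be stable.

The rigorous results known to us do not cover lattice solitons. For spin 1/2, Inui [6] proved the existence of ground states and of circularly symmetric semi-vortices. For scalar equations whose dispersion is minimal on a circle, Lenzmann and Weth [7] proved that ground states near the band edge are not radial; see also [8,9]. The anisotropic scaling used below is that of their Knapp trial functions.

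In this Letter we construct lattice solitons of the model of [5] for every integer spin and every symmetry order. They include the spin-1 triangular-lattice soliton and an infinite family of quasicrystal solitons. We determine their energy and shape at weak attraction, and prove that they are linearly unstable there. We also prove, for every subcritical attraction, that the $(-f,\dots,+f)$ soliton lies below all other types of multiring state.

The main tool is a cone of spin coherent states that the Rashba resolvent preserves when $f$ is an integer. It extends to spinors the scalar Fourier-positivity method of Lenzmann, Sok and Bugiera [10]. Invariant cones have a long history in ground-state problems, notably in the work of Faris and Lieb [11].

Section 2 sets up the model. Section 3.1 treats arbitrary attraction and Sec. 3.2 weak attraction. Stability is studied in Sec. 3.3, and spinor interactions are restored in Sec. 3.4. Section 4 summarizes the results.

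## 2. The mean-field model

Let $f\ge1$ be an integer. The order parameter $\psi\in H^1(\mathbb R^2;\mathbb C^{2f+1})$ has total density $n(\boldsymbol\rho)=|\psi|^2$, with $\boldsymbol\rho=(x,y)$ and $\int n=1$. The energy of [5] is

$$E=\langle\psi,H_0\psi\rangle+\frac{c_0}{2}\int n^2,\qquad H_0=-\tfrac12\nabla^2+\gamma(S_x\hat p_y-S_y\hat p_x).$$

We take $\gamma>0$ and $g=-c_0>0$. The substitution $\psi(\boldsymbol\rho)\to f\gamma\,\psi(f\gamma\boldsymbol\rho)$ gives $E=f^2\gamma^2(\mathcal E-\frac12)$, where

$$\mathcal E[\psi]=\langle\psi,H\psi\rangle-\frac g2\|\psi\|_4^4,\qquad H(k)=\frac{|k|^2+1}{2}-\frac{k_xS_y-k_yS_x}{f}. \tag{1}$$

As for spin 1/2 [2,6], $\gamma$ only sets the units. In the infinite plane, the collapse threshold and the types of soliton present therefore do not depend on $\gamma$. The lowest band of $H(k)$ is $\frac12(|k|-1)^2$, and the next lies $|k|/f$ above it. We use the unitary Fourier transform and write $\|\cdot\|$ for the $L^2$ norm. Constants $c,C>0$ may change from line to line.

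We realize the spin space as the symmetric tensors in $(\mathbb C^2)^{\otimes 2f}$, with

$$S_y=\tfrac12\sum\sigma_z,\qquad -S_x=\tfrac12\sum\sigma_x,\qquad S_z=\tfrac12\sum\sigma_y ,$$

the sums running over the $2f$ factors. Then $H(k)$ is real and symmetric. Its lowest eigenvector is $\zeta(\arg k)$, where

$$\zeta(\varphi)=e(\varphi)^{\otimes2f},\qquad e(\varphi)=\big(\cos\tfrac\varphi2,\ \sin\tfrac\varphi2\big).$$

These vectors span the spin space. Since $2f$ is even, $\zeta$ is $2\pi$-periodic and

$$\langle\zeta(\varphi),\zeta(\varphi')\rangle=\cos^{2f}\frac{\varphi-\varphi'}2\ge0. \tag{2}$$

Let $\omega$ be the multiple of $\int\zeta\,d\varphi$ with $\langle\zeta(\varphi),\omega\rangle=1$ for all $\varphi$. The $\zeta(\varphi)$ generate a convex cone $\mathcal K$, which is closed because it has a compact base in the hyperplane $\langle\cdot,\omega\rangle=1$. We call $\psi$ **positive** if $\hat\psi(k)\in\mathcal K$ for almost every $k$. By (2), a positive state has $\hat n\ge0$.

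The energy is invariant under rotations and time reversal,

$$(U_\alpha\psi)(\boldsymbol\rho)=e^{-i\alpha S_z}\psi(O_{-\alpha}\boldsymbol\rho),\qquad T\psi=e^{-i\pi S_z}\bar\psi ,$$

where $O_\alpha$ rotates the plane by $\alpha$. Because $e^{-i\alpha S_z}\zeta(\varphi)=\zeta(\varphi+\alpha)$, rotations preserve positivity. Also $T^2=1$, and $T\psi=U_\pi\psi$ whenever $\hat\psi$ is real.

For $j=0,\dots,2q-1$, let $k_j$ be the unit vector at angle $\pi j/q$. Put $k_j^\perp=O_{\pi/2}k_j$ and $\zeta_j=\zeta(\pi j/q)$. The patterns of interest are

$$\Phi_q=\frac1{\sqrt{2q}}\sum_j\zeta_je^{ik_j\cdot\boldsymbol\rho},\qquad |\Phi_q|^2=\frac1{2q}\sum_{j,l}\cos^{2f}\!\Big(\frac{\pi(j-l)}{2q}\Big)\cos\big((k_j-k_l)\cdot\boldsymbol\rho\big).$$

Here $\Phi_1$ and $\Phi_2$ are the stripe and square-lattice patterns of [5]. For example, $|\Phi_2|^2=1+2^{1-f}\cos x\cos y$. The maxima of $|\Phi_3|^2$ form a triangular lattice. For $q\ge4$ the density is quasiperiodic but not periodic, since no planar lattice has $2q$-fold symmetry.

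Finally, let $e_N(g)$ be the infimum of $\mathcal E$ over normalized states whose **total density** is invariant under $O_{2\pi/N}$. For $N=1$ there is no constraint, and $N=\infty$ means circular symmetry. Nothing is assumed about phases or individual components.

## 3. Analytical results

### 3.1. Solitons at arbitrary attraction

Let $g_T\approx5.85$ be the Townes constant. It is the best constant in $g_T\|\psi\|_4^4\le\|\nabla\psi\|^2\|\psi\|^2$, and equality holds for the radial Townes profile [12]. The inequality extends to spinors because $|\nabla|\psi||\le|\nabla\psi|$.

**Theorem 1.** *Let $N\in\{1,2,\dots,\infty\}$. If $g>g_T$, then $e_N=-\infty$. If $0<g<g_T$, then $e_N<0$ and the infimum is attained. Up to a constant phase, and a translation when $N=1$, every minimizer $\psi$ has the following properties.*

*(a) It is positive, and it is invariant under $T$, $U_\pi$ and $U_{2\pi/N}$ (under all $U_\alpha$ if $N=\infty$).*

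*(b) For some $\lambda>0$ it solves the Gross-Pitaevskii equation*

$$(H-gn)\psi=-\lambda\psi, \tag{3}$$

*and it is the nondegenerate ground state of the linear operator $H-gn$ on the whole of $L^2$.*

Three consequences are immediate.

- Since $T$ reverses the spin, the spin density $\psi^\dagger\mathbf S\psi$ vanishes everywhere.
- For odd $N$ we have $e_N=e_{2N}$. In particular, the best state with threefold symmetry has sixfold symmetry.
- For $N=\infty$, the component with $S_z=m$ has winding number $-m$. Every circularly symmetric state of another type, such as $(0,+1,+2)$ or $(-1,0,+1,+2,+3)$, has strictly higher energy.

The proof rests on a comparison principle. Let $w\in L^2(\mathbb R^2)$ be continuous, with $w(-k)=\overline{w(k)}$ and $w(0)>0$. Let $W\in L^2$ be the real potential that acts in momentum space as convolution with $w$. Let $W^*$ correspond in the same way to $|w|$. Such potentials are form-compact relative to $H$, so the negative spectrum of $H-W$ is discrete. Put $\lambda(W)=-\inf\operatorname{spec}(H-W)$.

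**Lemma 1.** *Suppose $\lambda(W)>0$. Then $\lambda(W^*)\ge\lambda(W)$, and $H-W^*$ has a nondegenerate positive ground state $\chi$. If $\lambda(W^*)=\lambda(W)$, every ground state of $H-W$ is a multiple of a translate of $\chi$.*

*Proof.* Put $\lambda=\lambda(W)$ and assume $\lambda(W^*)\le\lambda$. We show that equality then holds, together with all the other conclusions. This suffices, because the result can then be applied with $W^*$ in place of $W$.

*Step 1: the resolvent preserves the cone.* We have

$$e^{-tH(k)}=e^{-t(|k|^2+1)/2}M_t^{\otimes2f},\qquad M_t=\exp\frac{t(k_x\sigma_z+k_y\sigma_x)}{2f}.$$

The matrix $M_t$ is real, so $M_te(\varphi)=\pm|M_te(\varphi)|\,e(\varphi_t)$ for a continuous path $\varphi_t$ starting at $\varphi$. The sign disappears in the $2f$-th tensor power. Integrating against $e^{-\lambda t}dt$, we find that $G=(H+\lambda)^{-1}$ satisfies

$$G(k)\zeta(\varphi)=\int\zeta(\varphi')\,\Gamma_k(\varphi,d\varphi'),$$

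with $\Gamma_k(\varphi,\cdot)$ a finite positive measure. Its support is the closure of the path, and so contains $\varphi$. The top eigenvector of $M_t$ is $e(\arg k)$. Hence the support also contains $\arg k$, unless $k=0$ or $\varphi=\arg k+\pi$.

*Step 2: domination.* Write $F_\eta(k,\varphi)=\langle\zeta(\varphi),\hat\eta(k)\rangle$, which determines $\eta$. Define

$$(\mathcal BD)(k,\varphi)=\int\Gamma_k(\varphi,d\varphi')\int|w(k-k')|\,D(k',\varphi')\,dk'.$$

The operator $B=GW^*$ preserves positivity. Since $G(k)$ is symmetric, $F_{B\eta}=\mathcal BF_\eta$.

On $H^1$, with scalar product $\langle\cdot,(H+\lambda)\cdot\rangle$, the operator $B$ is compact and self-adjoint. Our assumption gives $B\le1$. Therefore, as $t\to\infty$,

$$e^{t(B-1)}=e^{-t}\sum_l\frac{t^lB^l}{l!}\longrightarrow P,$$

where $P$ projects onto the finite-dimensional space $\mathcal N=\ker(H-W^*+\lambda)$. Thus $P$ preserves positivity.

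Let $\psi$ be a ground state of $H-W$. From $\psi=GW\psi$ we get $|F_\psi|\le\mathcal B|F_\psi|$. This equation also shows that $\hat\psi$ is continuous, and the same holds for the elements of $\mathcal N$.

The state $\eta$ with $\hat\eta=|\hat\psi|\,\omega$ is positive and satisfies $|F_\psi|\le F_\eta$. Iteration gives $|F_\psi|\le F_{B^l\eta}$ for all $l$. Hence $|F_\psi|\le F_\chi$, where $\chi=P\eta$. So $\chi$ is a nonzero positive element of $\mathcal N$, and $\lambda(W^*)=\lambda$.

*Step 3: a maximum principle.* Let $D\ge0$ be continuous and not identically zero, with $D\ge\mathcal BD$. We claim that $D>0$ everywhere, and that each $v\in\mathcal N$ satisfies $|F_v|\le CD$ for some $C$.

Suppose $D(k_0,\varphi_0)>0$. Then $D(k,\varphi)>0$ whenever $w(k-k_0)\ne0$ and $\varphi_0\in\operatorname{supp}\Gamma_k(\varphi,\cdot)$. Since $w\neq0$ near the origin, repeated use with $\varphi=\varphi_0$ gives $D(k,\varphi_0)>0$ for all $k$. Choosing $\arg k=\varphi_0$ then reaches every angle except $\varphi_0+\pi$, and one more repetition reaches that angle too.

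If $\hat\xi$ is bounded with compact support, then $|F_\xi|\le CD$. It follows that $|F_{B^l\xi}|\le CD$ for all $l$, and hence $|F_{P\xi}|\le CD$. Such $\xi$ are dense in $H^1$, so the vectors $P\xi$ fill $\mathcal N$. This proves the claim. In particular, $F_\chi>0$.

*Step 4: equality.* Let $c>0$ be the least constant with $|F_\psi|\le cF_\chi$. The function $D=cF_\chi-|F_\psi|$ satisfies $D\ge\mathcal BD$. If it were not identically zero, Step 3 would give $F_\chi\le CD$, contradicting the choice of $c$. Hence $|F_\psi|=cF_\chi=\mathcal B|F_\psi|$.

Equality in the triangle inequality now shows that the phase $\vartheta=F_\psi/|F_\psi|$ obeys

$$\vartheta(k,\varphi)=\frac{w(k-k')}{|w(k-k')|}\,\vartheta(k',\varphi')$$

whenever $w(k-k')\ne0$ and $\varphi'\in\operatorname{supp}\Gamma_k(\varphi,\cdot)$.

Taking $k'=k$ and $\varphi'=\arg k$, and using continuity, we see that $\vartheta$ does not depend on the angle. Next, $\vartheta(k+p)/\vartheta(k)$ is independent of $k$ for small $p$, and therefore for all $p$. Thus $\vartheta(k)=\vartheta(0)e^{-ia\cdot k}$, and $\psi$ is a multiple of $\chi(\cdot-a)$.

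The same argument applies to any nonzero $v\in\mathcal N$, with $|w|$ in place of $w$. The phase is then constant, so $\mathcal N=\mathbb C\chi$. ∎

*Proof of Theorem 1.* For $g>g_T$, a Townes profile times a constant spinor has $\mathcal E\to-\infty$ as its width shrinks. For $g<g_T$, the bound $\mathcal E\ge\frac12(1-g/g_T)\|\nabla\psi\|^2-\|\nabla\psi\|$ shows that $e_N$ is finite and that minimizing sequences are bounded in $H^1$.

*The energy is negative.* We use a momentum-space analogue of the Bessel trial function of [6]. Take $\hat\psi=(4\pi\varepsilon)^{-1/2}\zeta(\arg k)$ on the annulus $||k|-1|<\varepsilon$, and zero elsewhere. The density is circularly symmetric, and $\langle\psi,H\psi\rangle\le\varepsilon^2/2$.

For $4\varepsilon\le|p|\le\frac12$, the annulus meets its translate by $p$ in an area of at least $c\varepsilon^2/|p|$. On this set the overlap (2) is bounded below. Hence $\hat n(p)\ge c\varepsilon/|p|$, and $\int n^2\ge c\varepsilon^2\ln(1/\varepsilon)$. So $\mathcal E<0$ for small $\varepsilon$.

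*Rearrangement.* For every normalized $\psi$ and real $W\in L^2$,

$$\mathcal E[\psi]=\langle\psi,(H-W)\psi\rangle+\frac{\|W\|^2-\|W-gn\|^2}{2g}.$$

Let $\psi$ be admissible with $\mathcal E[\psi]<0$, and take $W=gn$. Lemma 1 applies. Normalize the ground state $\chi$ of $H-W^*$. Since $\|W^*\|=\|W\|$,

$$\mathcal E[\chi]\le-\lambda(W^*)+\frac{\|W\|^2}{2g}\le-\lambda(W)+\frac{\|W\|^2}{2g}\le\mathcal E[\psi]. \tag{4}$$

The potential $W^*$ is even and has the rotational symmetry of $n$. By uniqueness and positivity, $\chi$ is invariant under $U_\pi$ and $U_{2\pi/N}$. It is then also invariant under $T$. In particular, $\chi$ is admissible.

*Existence.* By (4) there is a minimizing sequence $\chi_l$ of positive invariant states. Since $e_N<0$, the norms $\|\chi_l\|_4$ are bounded below. Lions' lemma [13] then gives

$$\sup_a\int e^{-|\boldsymbol\rho-a|^2}|\chi_l|^2\,d\boldsymbol\rho\ge c.$$

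The Gaussian and the density both have nonnegative Fourier transforms, so the supremum is attained at $a=0$. A subsequence therefore has a weak limit $\chi$ of mass $M=\|\chi\|^2\in(0,1]$.

Since $H\ge0$, any state with the required symmetry satisfies

$$\mathcal E[\xi]\ge\|\xi\|^4e_N\qquad\text{if }\|\xi\|\le1. \tag{5}$$

Both $\chi$ and $\chi_l-\chi$ have this symmetry. The Brezis-Lieb lemma [13] and (5) give $e_N\ge\big(M^2+(1-M)^2\big)e_N$, which forces $M=1$. The convergence is then strong in $L^2$ and $L^4$, and $\chi$ is a minimizer.

*Properties.* If $\psi$ is any minimizer, (4) is a chain of equalities. So $\psi$ is a ground state of $H-gn$, and $\lambda(W^*)=\lambda(W)$. By Lemma 1, this ground state is nondegenerate and equals $\chi(\cdot-a)$ up to a phase. For $N\ge2$ we must have $a=0$, because a density with two centres of rotation is invariant under a translation and cannot be integrable. ∎

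### 3.2. Stripe, lattice and quasicrystal solitons at weak attraction

For scalar functions $u(X,Y)$, let $A=-i\partial_X-\frac12\partial_Y^2$ be the Newell-Whitehead-Segel operator [14]. Its symbol is $p_1+p_2^2/2$. Define

$$\|u\|_*^2=\|u\|^2+\tfrac12\|Au\|^2,\qquad \mathcal I_q[u]=\tfrac12\|Au\|^2-\frac1{2q}\|u\|_4^4,\qquad \Lambda=-\inf_{\|u\|=1}\mathcal I_1[u].$$

**Theorem 2.** *The constant $\Lambda$ is finite, and $\Lambda\ge1/(64\pi^4)$. For fixed $f$ and $q\ge1$,*

$$e_{2q}(g)=-\frac{\Lambda}{q^4}\,g^4+o(g^4)\qquad(g\to0). \tag{6}$$

*Let $\psi_g$ be positive minimizers along any sequence $g\to0$. After rotating them and passing to a subsequence, there is a normalized minimizer $u$ of $\mathcal I_q$, with $0\le\hat u\in L^1$, such that*

$$\Big\|\psi_g-\frac{g^{3/2}}{\sqrt{2q}}\sum_ju\big(g^2k_j\cdot\boldsymbol\rho,\ gk_j^\perp\cdot\boldsymbol\rho\big)\,\zeta_je^{ik_j\cdot\boldsymbol\rho}\Big\|\to0. \tag{7}$$

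*Moreover $u(0)>0$, and*

$$\lim_{s\to0}\ \limsup_{g\to0}\ \frac{g^2}{\pi s^2}\int_{|\boldsymbol\rho|<s/g}\big|g^{-3/2}\psi_g-u(0)\Phi_q\big|^2d\boldsymbol\rho=0. \tag{8}$$

The soliton thus consists of $q$ striped filaments, each of length $\sim g^{-2}$ and width $\sim g^{-1}$. Where they cross, they form the pattern $\Phi_q$ over $\sim g^{-2}$ lattice cells.

Since $e_1=e_2$, the case $q=1$ describes the ground state. Since $e_{2q}\le e_\infty<0$ for all $q$, we also have $e_\infty=o(g^4)$. The multiring soliton is therefore not the ground state at sufficiently weak attraction.

We first collect some estimates near the momentum ring. For $0<\varepsilon\le1$, put

$$h_\varepsilon(k)=1+\frac{(|k|-1)^2}{2\varepsilon^4},\qquad \|\psi\|_\varepsilon^2=\int h_\varepsilon|\hat\psi|^2dk\ \le\ \|\psi\|^2+\varepsilon^{-4}\langle\psi,H\psi\rangle .$$

Let $\mu(\psi)$ be the largest contribution to $\|\psi\|_\varepsilon^2$ from an angular sector of opening $\varepsilon$. The next lemma uses the classical $L^4$ argument of Fefferman and Zygmund [15].

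**Lemma 2.**

*(a) If $|\sin\angle(k,k')|\ge\delta$ for all $k\in\operatorname{supp}\hat\psi$ and $k'\in\operatorname{supp}\hat\xi$, then $\big\||\psi||\xi|\big\|\le C\varepsilon^2\delta^{-1/2}\|\psi\|_\varepsilon\|\xi\|_\varepsilon$.*

*(b) $\|\psi\|_4^4\le C\varepsilon^3\mu(\psi)^{1/2}\|\psi\|_\varepsilon^3\le C\varepsilon^3\|\psi\|_\varepsilon^4$.*

*(c) If $1\le R\le\varepsilon^{-2}$ and $||k|-1|\ge R\varepsilon^2$ on $\operatorname{supp}\hat\psi$, then $\|\psi\|_4\le C\varepsilon^{3/4}R^{-5/8}\|\psi\|_\varepsilon$.*

*(d) $\int_{|\boldsymbol\rho|<b}|\psi|^2\le Cb\,\varepsilon^2\|\psi\|_\varepsilon^2$ for every $b>0$.*

*Proof.* Note that $\int_0^\infty dr/h_\varepsilon\le C\varepsilon^2$. Apply the Cauchy-Schwarz inequality to the Fourier transform of $\psi\otimes\xi$. This bounds $\||\psi||\xi|\|^2$ by $C\|\psi\|_\varepsilon^2\|\xi\|_\varepsilon^2\sup_pI(p)$, where

$$I(p)=\int\frac{dk}{h_\varepsilon(k)\,h_\varepsilon(p-k)}$$

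is taken over the contributing pairs $(k,p-k)$. For $p\neq0$, the map $k\mapsto(|k|,|p-k|)$ is at most two-to-one, with Jacobian $|\sin\angle(k,p-k)|$. Hence $I\le C\varepsilon^4/\delta$, which proves (a).

For (b), it suffices to treat $\hat\psi$ supported in a quadrant. Take $\xi=\psi$, and split the pairs by their mutual angle.

If the angle is at most $\varepsilon$, then $k$ lies within angle $\varepsilon$ of $p$. By symmetry we may assume $|k|\le|p-k|$, so

$$I\le C\varepsilon\Big(\int_0^2\frac{r\,dr}{h_\varepsilon}+\int_2^\infty\frac{r\,dr}{h_\varepsilon^2}\Big)\le C\varepsilon^3 .$$

For angles between $\varepsilon$ and $R\varepsilon$, the Jacobian bound gives $I\le C\varepsilon^3$. For larger angles it gives $I\le C\varepsilon^3/R$.

The pairs with angle at most $R\varepsilon$ carry weight at most $CR\mu\|\psi\|_\varepsilon^2$ in the measure $h_\varepsilon|\hat\psi|^2\otimes h_\varepsilon|\hat\psi|^2$. Therefore

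$$\|\psi\|_4^4\le C\varepsilon^3\big(R\mu\|\psi\|_\varepsilon^2+R^{-1}\|\psi\|_\varepsilon^4\big).$$

The choice $R=\|\psi\|_\varepsilon/\sqrt\mu\ge1$ proves (b).

Part (c) follows from (b) with $\varepsilon'=\sqrt R\,\varepsilon$, since $h_{\varepsilon'}\le3R^{-2}h_\varepsilon$ on the support.

For (d) we use the Agmon-Hörmander bound [16]. With $k=r(\cos\varphi,\sin\varphi)$, it states that

$$\int_{|\boldsymbol\rho|<b}\Big|\int a(\varphi)e^{ik\cdot\boldsymbol\rho}d\varphi\Big|^2d\boldsymbol\rho\le\frac{Cb}{r}\int|a|^2d\varphi .$$

Apply it on each circle $|k|=r$, then use the Minkowski and Cauchy-Schwarz inequalities in $r$. ∎

*Proof of Theorem 2.* Below, $\|\cdot\|_g$ means $\|\cdot\|_\varepsilon$ with $\varepsilon=g$. We use the coordinates $k=(1+g^2p_1,\,gp_2)$. On compact sets of $p$, the quantity $(|k|-1)/g^2$ converges uniformly to $p_1+p_2^2/2$.

*Step 1: trial states.* For $\hat u$ bounded with compact support, define

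$$\widehat{J_gu}(k)=g^{-3/2}\hat u(p)\,\zeta(\arg k).$$

Then $\|J_gu\|=\|u\|$ and $g^{-4}\langle J_gu,HJ_gu\rangle\to\frac12\|Au\|^2$. Also

$$\big\|J_gu-g^{3/2}u(g^2x,gy)e^{ix}\zeta(0)\big\|_g=O(g). \tag{9}$$

Letting $g\to0$ in Lemma 2(a,b), and extending by density, gives

$$\|u\|_4\le C\|u\|_*,\qquad \|uv\|\le C\delta^{-1/2}\|u\|_*\|v\|_* . \tag{10}$$

The second bound holds when the $p_2$-supports of $\hat u$ and $\hat v$ are a distance $\delta$ apart.

The scaling $u\to b^{3/2}u(b^2X,bY)$ preserves the mass. It multiplies $\|Au\|^2$ by $b^4$ and $\|u\|_4^4$ by $b^3$. With (10), this shows that $\Lambda<\infty$ and

$$\inf_{\|u\|^2=M}\mathcal I_q=-\Lambda M^5/q^4. \tag{11}$$

Let $|\hat u|^2$ be a product Gaussian, with variances $\alpha^2,\beta^2$ and means $-\beta^2/2,\,0$, and take $\hat u>0$. Then $\mathcal I_1=\alpha^2/2+\beta^4/4-\alpha\beta/(2\pi)$. Its minimum is $-1/(64\pi^4)$.

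Replacing $\hat u$ by $|\hat u|$ does not increase $\mathcal I_q$. So it suffices to use trial functions with $\hat u\ge0$, bounded and compactly supported. Form the filaments and the star

$$v_j=\frac{U_{\pi j/q}(1+U_\pi)J_gu}{\sqrt{2q}}\quad(0\le j<q),\qquad \Psi_g[u]=\sum_{j=0}^{q-1}v_j .$$

We have $\zeta(0)\perp\zeta(\pi)$ and $|u(-X,-Y)|=|u(X,Y)|$. Hence (9) and Lemma 2 give

$$\|v_j\|_4^4=g^3\big(q^{-2}\|u\|_4^4+o(1)\big),\qquad \big\||v_i||v_j|\big\|=O(g^2)\quad(i\ne j). \tag{12}$$

The momentum supports are disjoint. So $\|\Psi_g[u]\|=\|u\|$ and $\mathcal E[\Psi_g[u]]=g^4(\mathcal I_q[u]+o(1))$. It follows that $\limsup e_{2q}/g^4\le-\Lambda/q^4$.

*Step 2: bounds on minimizers.* Put $K=\langle\psi_g,H\psi_g\rangle$. Use Lemma 2(b) with $\varepsilon=K^{1/4}$ if $K\le1$, and the Townes inequality if $K>1$. This gives $\|\psi_g\|_4^4\le C(K^{3/4}+K)$.

Since $\mathcal E[\psi_g]\le-cg^4$, we conclude that $K\le Cg^4$. Consequently

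$$\|\psi_g\|_g\le C,\qquad cg^3\le\|\psi_g\|_4^4\le Cg^3,\qquad cg^4\le\lambda\le Cg^4 ,$$

where we used $\lambda=\frac g2\|\psi_g\|_4^4-\mathcal E[\psi_g]$. Equation (3) now yields the pointwise bound

$$|\hat\psi_g|\le C\lambda^{-1}g\|n\|\le Cg^{-3/2}.$$

*Step 3: a nonzero limit.* Fix $R$ large. By Lemma 2(c), the part of $\psi_g$ with $||k|-1|<Rg^2$ still has $\|\cdot\|_4^4\ge cg^3$. By Lemma 2(b), this part has mass at least $c$ in some sector of opening $g$. Rotate that sector to the direction $k_0=(1,0)$.

The functions $g^{3/2}\hat\psi_g(1+g^2p_1,gp_2)$ are bounded in $L^2\cap L^\infty$, and have mass at least $c$ in a fixed compact set. Because of the band gap, their components orthogonal to $\zeta(0)$ tend to zero in $L^2_{\rm loc}$. Their components along $\zeta(0)$ are nonnegative by Theorem 1. The $L^\infty$ bound then keeps the integral of these components over the compact set away from zero.

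A subsequence therefore converges weakly to $(2q)^{-1/2}\hat u\,\zeta(0)$, with $\hat u$ bounded, nonnegative and nonzero. Lower semicontinuity and the $2q$-fold symmetry give $\|u\|_*<\infty$ and $M=\|u\|^2\in(0,1]$. We may also assume that $e_{2q}/g^4\to\ell$, where $\ell\le-\Lambda/q^4$.

*Step 4: splitting the energy.* Let $\hat u_L$ be $\hat u$ restricted to $|p|\le L$, and put $r_g=\psi_g-\Psi_g[u_L]$. This remainder is invariant under $U_{\pi/q}$ and $T$, and $\|r_g\|_g\le C$. From now on, $o(\cdot)$ refers to the limit $g\to0$ followed by $L\to\infty$.

Weak convergence gives

$$\|r_g\|^2=1-M+o(1),\qquad \langle r_g,H\Psi_g[u_L]\rangle=o(g^4).$$

We claim that $\big\||J_gu_L||r_g|\big\|=o(g^{3/2})$. Take $R\gg L$, and divide $r_g$ into three parts in momentum space.

1. The part with $|\sin\arg k|\ge Rg$ contributes at most $Cg^{3/2}R^{-1/2}$, by Lemma 2(a).
2. Of the rest, the part with $||k|-1|\ge Rg^2$ contributes at most $Cg^{3/2}R^{-5/8}$, by Lemma 2(b,c).
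3. Two cells remain, around $\pm k_0$. They are exchanged by $T$, so they have the same modulus in real space.

Write the part in the cell at $k_0$ as $g^{3/2}e^{ix}z_g(g^2x,gy)$. The functions $\hat z_g$ are uniformly bounded and have supports in a fixed compact set. They converge weakly to a restriction of $(2q)^{-1/2}(\hat u-\hat u_L)\zeta(0)$.

Hence $z_g\to z$ pointwise and boundedly, and (10) gives $\|z\|_4\le C\|u-u_L\|_*$. By (9) and dominated convergence, the third contribution is at most $Cg^{3/2}\|u-u_L\|_*$, up to an error negligible as $g\to0$. Letting $g\to0$, then $R\to\infty$, then $L\to\infty$, proves the claim.

By symmetry, the claim holds for all $2q$ terms of the star. The inequality

$$\big||a+b|^4-|a|^4-|b|^4\big|\le C|a||b|\big(|a|^2+|b|^2\big)$$

then gives

$$e_{2q}=g^4\mathcal I_q[u]+\mathcal E[r_g]+o(g^4). \tag{13}$$

*Step 5: the remainder vanishes.* Insert (5) and (11) in (13):

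$$\ell\ \ge\ -\frac{\Lambda M^5}{q^4}+(1-M)^2\ell\ \ge\ \big(M^5+(1-M)^2\big)\ell .$$

Since $\ell<0$ and $M>0$, this forces $M=1$. Then $\ell\ge\mathcal I_q[u]\ge-\Lambda/q^4$, so both are equalities. Thus $u$ is a minimizer. As the original sequence was arbitrary, (6) follows. Also $\|r_g\|=o(1)$, which with (9) proves (7).

Splitting $r_g$ at $||k|-1|=Rg^2$ and using Lemma 2(b,c), we get

$$\|r_g\|_4\le Cg^{3/4}\big(R\|r_g\|+R^{-5/8}\big).$$

Hence $\|r_g\|_4=o(g^{3/4})$. Since (13) gives $\mathcal E[r_g]=o(g^4)$, we obtain

$$\langle r_g,Hr_g\rangle=o(g^4),\qquad \|r_g\|_g=o(1). \tag{14}$$

*Step 6: the core.* The minimizer solves $(\frac12A^2+\lambda_0)u=|u|^2u/q$, with $\lambda_0=\|u\|_4^4/(2q)-\mathcal I_q[u]>0$. Let $u^{>R}$ be the part of $u$ with $|p_2|>R$, and put $\tau(R)=\|u^{>R}\|_*$.

Test the equation with $u^{>3R}$, and write $u=u^{\le R}+u^{>R}$ in the cubic term. The term containing only $u^{\le R}$ drops out, because its transform is supported in $|p_2|\le3R$. By (10), the others give

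$$\tau(3R)^2\le C\big(\|u^{>3R}u^{\le R}\|+\|u^{>3R}u^{>R}\|\big)\tau(R)\le C\tau(3R)\big(R^{-1/2}+\tau(R)\big)\tau(R).$$

Since $\tau(R)\to0$, we have $\tau(3R)\le\tau(R)/3$ for large $R$. So $\tau(R)=O(1/R)$.

By the Cauchy-Schwarz inequality, the integral of $\hat u$ over $R<|p_2|\le3R$ is at most $CR^{1/2}\tau(R)$. The strip $|p_2|\le1$ is handled in the same way, so $\hat u\in L^1$. Hence $u$ is continuous, $u(0)>0$, and $u_L\to u$ uniformly.

By Lemma 2(d), the mean of $g^{-3}|r_g|^2$ over $|\boldsymbol\rho|<s/g$ is at most $C\|r_g\|_g^2/s$. This is $o(1)$ by (14), and the error in (9) is controlled in the same way. On this disc the arguments of $u$ in (7) are $O(s)$, so continuity of $u$ gives (8). ∎

### 3.3. Linear stability

Let $\psi$ be a minimizer as in Theorem 1. Every perturbation can be written as $a+ib$, with $a$ and $b$ invariant under $T$. The pointwise scalar product $a\cdot b$ of two such spinors is real.

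Substitute $e^{i\lambda t}(\psi+a+ib)$ in the time-dependent equation $i\partial_t\psi=(H-gn)\psi$. To first order, $\partial_ta=L_-b$ and $\partial_tb=-L_+a$, where

$$L_-=H+\lambda-gn,\qquad L_+a=L_-a-2g(\psi\cdot a)\psi .$$

Let $\nu$ be the largest dimension of a space of $T$-invariant functions $a\perp\psi$ on which $\langle a,L_+a\rangle$ is negative definite.

**Theorem 3.** *For all $0<g<g_T$ and all $N$, every eigenvalue $\sigma$ of the linearized equation is real or purely imaginary. Exactly $\nu$ independent eigenmodes have $\sigma>0$, and $\nu=0$ for $N=1,2$.*

*For each $q\ge2$ there is $g_0(f,q)>0$ such that, for $g<g_0$, every minimizer with $N=2q$ has $\nu\ge q-1$. In particular, it is linearly unstable.*

*Proof.* By Theorem 1(b), $L_-\ge0$ with kernel spanned by $\psi$. This permits the standard reduction of Vakhitov-Kolokolov and Grillakis [17].

Let $\Pi$ project onto $\psi^\perp$, where $L_-^{-1}$ is bounded and positive. For $\sigma\neq0$, the equation $\sigma a=L_-b$ forces $a\perp\psi$. Eliminating $b$, the eigenvalue problem becomes equivalent to

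$$\big(\Pi L_+\Pi+\sigma^2L_-^{-1}\big)a=0 .$$

Pairing with $a$ shows that $\sigma^2$ is real.

Consider $\Pi L_+\Pi+sL_-^{-1}$ for $s\ge0$. Its essential spectrum lies in $[\lambda,\infty)$, and its eigenvalues below $\lambda$ increase continuously and strictly with $s$. Since $\psi\in H^2\subset L^\infty$, the operator is bounded below by

$$L_-+sL_-^{-1}-C\ge2\sqrt s-C .$$

Each of its $\nu$ negative eigenvalues at $s=0$ therefore crosses zero exactly once. These crossings give the $\nu$ growing modes. For $N=1,2$ the state is a global minimizer, so $\nu=0$.

For the last assertion, take any sequence of minimizers with $g\to0$ and pass to a subsequence as in Theorem 2. Write $\psi_g=\sum v_j+r_g$, with the $T$-invariant filaments $v_j$ built from $u_L$. Testing (3) with $v_j$, and using (12) and (14), gives

$$\langle v_j,(H+\lambda)v_j\rangle=g\|v_j\|_4^4+o(g^4).$$

Let $v=\sum t_jv_j$, with real $t_j$ and $\sum t_j^2=1$. The $v_j$ have disjoint momentum supports. By (12) and (14), both $\int n|v|^2$ and $\int(\psi_g\cdot v)^2$ equal $\sum t_j^2\|v_j\|_4^4+o(g^3)$. Hence, uniformly in the $t_j$,

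$$\langle v,L_+v\rangle=-2g^4\big(q^{-2}\|u\|_4^4+o(1)\big).$$

Thus $L_+$ is negative on a $q$-dimensional space when $L$ is large and $g$ is small. The constraint $a\perp\psi_g$ removes at most one dimension. Since every sequence has such a subsequence, the bound holds for all minimizers once $g$ is small enough. ∎

The negative directions found here transfer atoms from one filament to another.

### 3.4. Solitons with spinor interactions

For $f=1,2$, the general contact interaction is [18]

$$\frac12\int\Big(c_0n^2+c_1|\psi^\dagger\mathbf S\psi|^2+\frac{c_2}5|(T\psi)^\dagger\psi|^2\Big),$$

with $c_2=0$ for $f=1$.

**Corollary.** *Suppose $g=-(c_0+c_2/5)\in(0,g_T)$. Every soliton of Theorem 1 is an exact stationary state of the spinor equations, whatever the values of $c_1$ and $c_2$. If $c_1\ge0$ and $c_2\le0$, Theorems 1-3 hold for the spinor energy, with the same minimizers.*

*Proof.* The spinor energy equals $\mathcal E+Z$, where

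$$Z=\frac{c_1}2\int|\psi^\dagger\mathbf S\psi|^2-\frac{c_2}{10}\int\big(n^2-|(T\psi)^\dagger\psi|^2\big).$$

Both integrands are nonnegative. Both vanish on $T$-invariant spinors and their phase multiples, so their first variations vanish there too. This proves the first assertion.

Under the sign conditions, $Z\ge0$, so the minimizers are unchanged. The Hessian of $Z$ is then nonnegative, and it annihilates all $T$-invariant directions as well as $i\psi$. It therefore leaves $L_+$ unchanged. To $L_-$ it adds a bounded, decaying, nonnegative potential that annihilates $\psi$. The counting argument of Theorem 3 applies without change. ∎

## 4. Summary of results

For every integer spin and every $0<|c_0|<g_T$, the attractive nonmagnetic Rashba BEC has a lowest-energy soliton in each rotational symmetry class. These solitons have zero spin density. For $f=1,2$ they remain exact solutions when spinor interactions are switched on, with $c_0+c_2/5$ held fixed. This gives a precise form to the suggestion in [5] that the patterns do not originate in spinor interactions.

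At weak attraction, the energy of the $2q$-fold soliton in the original units is

$$E=-\frac{f^2\gamma^2}{2}-\big(\Lambda+o(1)\big)\frac{f^2\gamma^2c_0^4}{q^4}.$$

The binding energies of the stripe, square, triangular and octagonal solitons approach the ratio $1:\frac1{16}:\frac1{81}:\frac1{256}$ for every integer spin. The stripe soliton is the ground state in this limit, and each of the others is linearly unstable.

We have not estimated $g_0$ or the growth rates, and we do not claim that minimizers are unique. The instability theorem concerns the lowest state of each symmetry class. It therefore does not decide the stability of the particular states computed in [5], several of which have reported energies slightly above $-f^2\gamma^2/2$, whereas every minimizer in the infinite plane lies strictly below that value.
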